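\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CH}{C_{\mathbb{H}}}
\newcommand{\RH}{R_{\mathbb{H}}}
\newcommand{\qH}{q_{\mathbb{H}}}
\newcommand{\kH}{\kappa_{\mathbb{H}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}

\begin{document}

\title{Short Proofs for the Noncoherent Capacity\\ of Underspread Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
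\maketitle

\begin{abstract}
Durisi, Schuster, B\"olcskei, and Shamai bounded the noncoherent capacity of
peak-constrained underspread fading channels in terms of the scattering function,
and showed that their upper bound is tight to first order in the inverse bandwidth.
We give a short, self-contained proof of this result under the original hypotheses.
The converse follows from Jensen's inequality and Parseval's identity, applied in an
eigenbasis of the conditional output covariance matrix. Achievability follows from
Fatou's lemma. The proof needs no prediction or smoothing theory, no reduction to
extremal inputs, no form of Szeg\H{o}'s theorem, and no imported expansion of mutual
information.

The same two arguments also give the bounds on infinite-bandwidth capacity for inputs
that are peak constrained in time only. There, they replace a martingale argument.
\end{abstract}

\section{Introduction and Outline}

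\subsubsection{Models for fading channels}
A wide-sense stationary uncorrelated scattering (WSSUS) channel is described by its
scattering function, which distributes the received power over delay and Doppler
shift~\cite{bello}. The channel is \emph{underspread} when this function occupies a
rectangle of area less than one. Following Kozek~\cite{kozek}, Durisi \emph{et
al.}~\cite{dsbs} approximate such a channel by an array of scalar Rayleigh-fading
channels whose gains form a stationary Gaussian field on the time-frequency grid.
Their capacity theorems are statements about this discrete model, and so are ours.

\subsubsection{Capacity of noncoherent WSSUS channels}
In the \emph{noncoherent} setting, both terminals know the fading law and neither
observes the fading. What happens at large bandwidth then depends on how the peak power
is limited.

\paragraph{Peak constraint in time}
If only the energy per time slot is limited, the infinite-bandwidth capacity is
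positive. It is bounded from both sides in~\cite[Ths.~7 and~8]{dsbs}. The lower bound
goes back to Viterbi~\cite{viterbi}. Its proof in~\cite{dsbs} builds on Butman and
Klass~\cite{butman} and uses the convergence theorem for backward submartingales.

\paragraph{Peak constraint in time and frequency}
If every symbol is limited, capacity vanishes as the bandwidth~$W$ grows. The main result
of~\cite{dsbs} is an upper bound valid for every~$W$~\cite[Th.~1]{dsbs}, together with
the fact that it gives the exact coefficient of~$1/W$ in the expansion of
capacity~\cite[Th.~6]{dsbs}. The frequency-flat counterparts are due to Sethuraman, Wang,
Hajek, and Lapidoth~\cite{swhl}; see also~\cite{lw}. A multiantenna extension based
on~\cite{dsbs} appears in~\cite{sdbp}.

The difficult step in the converse is to lower-bound the conditional output entropy
uniformly over all peak-limited inputs. We know of three earlier methods.
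\begin{itemize}
\item Sethuraman and Hajek~\cite{sh} reduce the problem to on-off inputs and then use a
set-theoretic argument and Szeg\H{o}'s theorem. They treat one-dimensional processes.
\item Durisi \emph{et al.}~\cite[App.~B]{dsbs} start from the same reduction. They then
apply the relation between mutual information and minimum mean-square error~\cite{gsv}
and the formula for the error of the two-dimensional noncausal Wiener filter.
\item The shortest of the three, used for flat fading in~\cite{lw,swhl}, applies the
chain rule, compares with a predictor that sees the infinite past at peak power, and
invokes the Kolmogorov--Szeg\H{o} formula for the prediction error. For a
two-dimensional field, one needs a half-plane version of that formula~\cite{hl}.
\end{itemize}
The achievability proofs in~\cite{dsbs,swhl,lw} all rely on the second-order expansion of
mutual information by Prelov and Verd\'u~\cite{pv}.

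\subsubsection{Contributions}
The theorems below are those of~\cite{dsbs}; our contribution is their proofs.
\begin{itemize}
\item We obtain the entropy bound from one application of Jensen's inequality
(Lemma~\ref{lem:det}). The argument covers all amplitude patterns at once, at finite
block size, and does not depend on the dimension of the grid. The upper bound
(Theorem~\ref{thm:ub}) follows immediately.
\item We write mutual information as the mean of a nonnegative function of likelihood
ratios. By Fatou's lemma, a pointwise limit then suffices for achievability, and no
remainder has to be integrated. This completes the main result
(Theorem~\ref{thm:wide}).
\item With the same tools we prove both infinite-bandwidth bounds
(Theorems~\ref{thm:viterbi} and~\ref{thm:ubinf}). We also include the finite-bandwidth
lower bound (Theorem~\ref{thm:lb}), with essentially its original proof, so that all five
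capacity theorems of~\cite{dsbs} are covered.
\end{itemize}
The proof of the main result consists of Sections~\ref{sec:mi}, \ref{sec:ub},
and~\ref{sec:wide}. It does not use the Appendix.

Both devices are classical in other settings. Lemma~\ref{lem:det} is an inequality of
Berezin--Lieb type~\cite{berezin,lieb,ls}, or equivalently a case of Jensen's trace
inequality for contractions~\cite{bk}, and our proof adapts the standard one. We have not
seen it applied to this capacity problem. Fatou's lemma is a familiar way to bound a
divergence locally from below~\cite[Ch.~2]{pw}. The signaling schemes are not ours
either. The block on-off input, the block inequality~\eqref{eq:blocks}, and the direct
summation of squared correlations are taken from Lapidoth and Wang~\cite{lw}. The input in
Section~\ref{sec:time} is the one used in~\cite{dsbs}.

\subsubsection{Notation}
Vectors and matrices are set in boldface, $\vx^H$ is the conjugate transpose of~$\vx$,
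and~$\odot$ is the entrywise product. We write $\CN(\mathbf 0,\mR)$ for the proper
Gaussian law with covariance~$\mR$, and $\mathrm H(\cdot)$ for differential entropy.
Logarithms are natural. Theorem numbers in~\cite{dsbs} refer to the 2008 preprint.

\section{Channel and System Model}

\subsection{Discrete-Time Discrete-Frequency Input-Output Relation}
The scattering function $\CH(\nu,\tau)\ge0$ has integral one and vanishes outside
$[-\nu_0,\nu_0]\times[-\tau_0,\tau_0]$. The grid spacings satisfy $T\le1/(2\nu_0)$ and
$F\le1/(2\tau_0)$. In time slot~$k$ and frequency slot~$n$, the output is
\[
y[k,n]=h[k,n]\,x[k,n]+w[k,n].
\]
Input, fading, and noise are independent. The noise samples are i.i.d.\ $\CN(0,1)$. The
fading is a zero-mean stationary proper Gaussian field with correlation function
\begin{equation}\label{eq:corr}
\RH[k,n]=\iint \CH(\nu,\tau)e^{j2\pi(kT\nu-nF\tau)}\,d\tau\,d\nu
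=\int_\Omega c(\omega)e^{j2\pi(k\theta-n\varphi)}\,d\omega .
\end{equation}
Here $\omega=(\theta,\varphi)$ ranges over $\Omega=[-1/2,1/2]^2$, and
$c(\omega)=\CH(\theta/T,\varphi/F)/(TF)$. The second equality is a change of variables,
valid because of the conditions on~$T$ and~$F$. For $\rho>0$, the same substitution gives
\begin{equation}\label{eq:J}
J(\rho):=\int_\Omega\log\bigl(1+\rho c(\omega)\bigr)\,d\omega
=TF\iint\log\Bigl(1+\frac{\rho}{TF}\CH(\nu,\tau)\Bigr)d\tau\,d\nu .
\end{equation}
Since $c$ has integral one, $0<J(\rho)\le\rho$.

We use $K$ time slots and $N$ frequency slots, so the bandwidth is $W=NF$. In vector form,
$\vy=\vx\odot\vh+\vw$. Let $\mR=\E[\vh\vh^H]$. Conditioned on~$\vx$, the output has law
$\CN(\mathbf 0,\mI+\mS_\vx)$, where
\[
\mS_\vx=\diag(\vx)\,\mR\,\diag(\vx)^H .
\]
We keep this notation when we work on a smaller rectangle of slots, which we call a
\emph{block}.

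\subsection{Power Constraints}
Fix $P>0$ and $\beta\ge1$. Every input satisfies $\E\|\vx\|^2\le KPT$ and, almost surely,
one of the following two constraints:
\begin{align}
\sum_{n=0}^{N-1}|x[k,n]|^2&\le\beta PT\quad\text{for all }k
&&\text{(peak constraint in time)},\label{eq:peakT}\\
|x[k,n]|^2&\le\beta PT/N\quad\text{for all }k,n
&&\text{(peak constraint in time and frequency)}.\label{eq:peakTF}
\end{align}
With the suprema taken over the admissible input laws, define
\[
C(W)=\lim_{K\to\infty}\frac1{KT}\sup_{\eqref{eq:peakTF}}I(\vy;\vx),\qquad
C_\infty=\lim_{N\to\infty}\lim_{K\to\infty}\frac1{KT}\sup_{\eqref{eq:peakT}}I(\vy;\vx).
\]
The limits in~$K$ exist because the suprema are superadditive, by~\eqref{eq:blocks}
below. The limit in~$N$ exists by monotonicity, since frequency slots can be left unused.

\subsection{Two Facts about Mutual Information}\label{sec:mi}
First, suppose that $\vx$ consists of independent parts $\vx_1,\vx_2,\dots$ on disjoint
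blocks and is zero elsewhere. Let $\vy_b$ be the output on block~$b$. The chain rule and
independence give
\begin{equation}\label{eq:blocks}
I(\vy;\vx)=\sum_b I(\vy,\vx_1,\dots,\vx_{b-1};\vx_b)\ge\sum_b I(\vy_b;\vx_b).
\end{equation}
By stationarity, translated blocks with the same input law contribute equal terms.

Second, suppose that $\vx$ takes finitely many values. The density of the output
given~$\vx$, relative to the law of the noise, is
\begin{equation}\label{eq:lr}
\ell_\vx(\vw)=\frac{\exp\bigl(\vw^H[\mI-(\mI+\mS_\vx)^{-1}]\vw\bigr)}{\det(\mI+\mS_\vx)} .
\end{equation}
Let $\bar\ell(\vw)$ be its average over~$\vx$. By definition,
$I(\vy;\vx)=\E[\ell_\vx\log(\ell_\vx/\bar\ell)]$, where $\vx$ and
$\vw\sim\CN(\mathbf 0,\mI)$ are independent. Adding $\bar\ell-\ell_\vx$, which has mean
zero, we obtain
\begin{equation}\label{eq:psi}
I(\vy;\vx)=\E\bigl[\psi\bigl(\ell_\vx(\vw),\bar\ell(\vw)\bigr)\bigr],
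\qquad \psi(a,b)=a\log\frac ab-a+b .
\end{equation}
The function $\psi$ is continuous and \emph{nonnegative} on $(0,\infty)^2$. Moreover,
$\psi(a,b)=\frac12(a-b)^2(1+o(1))$ as $(a,b)\to(1,1)$.

\section{Capacity Bounds under a Peak Constraint in Time and Frequency}

\subsection{Upper Bound}\label{sec:ub}

\begin{thm}[{\cite[Th.~1]{dsbs}}]\label{thm:ub}
Let
\[
A(W)=\frac W\beta\iint\log\Bigl(1+\frac{\beta P}{W}\CH(\nu,\tau)\Bigr)d\tau\,d\nu .
\]
For every bandwidth $W=NF$,
\begin{equation}\label{eq:U1}
C(W)\le \mathrm U_1(W):=\max_{0\le\alpha\le1}
\Bigl\{\frac W{TF}\log\Bigl(1+\alpha P\frac{TF}W\Bigr)-\alpha A(W)\Bigr\},
\end{equation}
and the maximum is attained at
$\alpha(W)=\min\bigl\{1,\frac W{TF}\bigl(\frac1{A(W)}-\frac1P\bigr)\bigr\}$.
\end{thm}

The theorem rests on the following inequality.

\begin{lem}\label{lem:det}
If all entries of $\vx\in\mathbb C^{KN}$ satisfy $|x[k,n]|^2\le\rho$, then
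\[
\log\det(\mI+\mS_\vx)\ge\frac{\|\vx\|^2}{\rho}\,J(\rho).
\]
\end{lem}

\begin{IEEEproof}
Let $\vv_\omega$ be the vector with entries
$\rho^{-1/2}x[k,n]e^{j2\pi(k\theta-n\varphi)}$. By~\eqref{eq:corr} and the orthonormality
of the exponentials on~$\Omega$,
\[
\int_\Omega\rho c(\omega)\,\vv_\omega\vv_\omega^H\,d\omega=\mS_\vx,\qquad
\int_\Omega\vv_\omega\vv_\omega^H\,d\omega=\diag\bigl(|x[k,n]|^2/\rho\bigr)\preceq\mI .
\]
Take an orthonormal basis $\{\vu_i\}$ of eigenvectors of~$\mS_\vx$, with
eigenvalues~$\lambda_i$, and put $p_i(\omega)=|\vu_i^H\vv_\omega|^2$. Then
\[
\int_\Omega\rho c\,p_i\,d\omega=\lambda_i,\qquad
\int_\Omega p_i\,d\omega\le1,\qquad
\sum_ip_i(\omega)=\|\vv_\omega\|^2=\frac{\|\vx\|^2}\rho .
\]
The function $\log(1+t)$ is concave and vanishes at $t=0$. Jensen's inequality, with the
missing mass $1-\int p_i$ placed at $t=0$, therefore gives
\[
\log(1+\lambda_i)\ge\int_\Omega\log\bigl(1+\rho c(\omega)\bigr)\,p_i(\omega)\,d\omega .
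\]
Summing over~$i$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ub}]
Consider any input with $|x[k,n]|^2\le\rho$ and $\E\|\vx\|^2=\alpha KPT$, where
$0\le\alpha\le1$. The output has average power $1+\alpha PT/N$ per slot. Since white
Gaussian vectors maximize entropy for a given power, and by Lemma~\ref{lem:det},
\begin{align*}
\mathrm H(\vy)&\le KN\log(\pi e)+KN\log(1+\alpha PT/N),\\
\mathrm H(\vy\mid\vx)&=KN\log(\pi e)+\E\log\det(\mI+\mS_\vx)
\ge KN\log(\pi e)+\alpha KPT\,J(\rho)/\rho .
\end{align*}
Subtracting, we get
\begin{equation}\label{eq:master}
\frac{I(\vy;\vx)}{KT}\le\frac NT\log\Bigl(1+\frac{\alpha PT}N\Bigr)
-\alpha P\,\frac{J(\rho)}\rho .
\end{equation}
Under~\eqref{eq:peakTF} we may take $\rho=\beta PTF/W$. Then $PJ(\rho)/\rho=A(W)$
by~\eqref{eq:J}, and~\eqref{eq:U1} follows. The expression maximized in~\eqref{eq:U1} is
concave in~$\alpha$. Its derivative vanishes at
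$\frac W{TF}\bigl(\frac1{A(W)}-\frac1P\bigr)$, which is nonnegative because
$0<A(W)\le P$. This identifies the maximizer.
\end{IEEEproof}

\subsection{Lower Bound}
The next bound is not needed for the main result. Its proof follows~\cite{dsbs}, except
that Lemma~\ref{lem:toep} in the Appendix replaces the appeal to a block Szeg\H{o}
theorem. Let $\mC(\theta)$ be the $N\times N$ spectral density matrix of the fading, with
entries
\begin{equation}\label{eq:Ctheta}
[\mC(\theta)]_{n,n'}=\int_{-1/2}^{1/2}c(\theta,\varphi)e^{-j2\pi(n-n')\varphi}\,d\varphi .
\end{equation}

\begin{thm}[{\cite[Th.~2]{dsbs}}]\label{thm:lb}
Let $1\le\gamma\le\beta$ and $\rho=\gamma PTF/W$. Let $I(y;x\mid h)$ refer to the scalar
channel $y=hx+w$, where $h,w\sim\CN(0,1)$ and $x$ is a zero-mean input with $|x|^2=\rho$.
Then
\[
C(W)\ge\frac W{\gamma TF}\,I(y;x\mid h)
-\frac1{\gamma T}\int_{-1/2}^{1/2}\log\det\bigl(\mI+\rho\mC(\theta)\bigr)\,d\theta .
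\]
\end{thm}

\begin{IEEEproof}
Send i.i.d.\ copies of~$x$ during the first $M=\lfloor K/\gamma\rfloor$ time slots, and
nothing afterwards. This input is admissible. On the active block, $\mS_\vx$ is unitarily
similar to~$\rho\mR$. Expanding $I(\vy;\vx,\vh)$ in both orders gives
\[
I(\vy;\vx)\ge I(\vy;\vx\mid\vh)-I(\vy;\vh\mid\vx)
=MN\,I(y;x\mid h)-\log\det(\mI+\rho\mR).
\]
Divide by~$KT$, let $K\to\infty$, and apply Lemma~\ref{lem:toep}.
\end{IEEEproof}

\subsection{Capacity in the Infinite-Bandwidth Limit}\label{sec:wide}
We now show that $\mathrm U_1(W)$ is tight to first order in~$1/W$. Let
$\kH=\iint\CH^2(\nu,\tau)\,d\tau\,d\nu$.

\begin{thm}[{\cite[Lemma~4 and Th.~6]{dsbs}}]\label{thm:wide}
If $\kH<\infty$, then both $C(W)$ and $\mathrm U_1(W)$ equal $c_1/W+o(1/W)$ as
$W\to\infty$, where
\begin{equation}\label{eq:c1}
c_1=\frac{P^2}2\max_{0\le\alpha\le1}\bigl\{\alpha\beta\kH-\alpha^2TF\bigr\}
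=\begin{cases}
\dfrac{P^2}2(\beta\kH-TF),&\text{if }\beta>2TF/\kH,\\[3mm]
\dfrac{(\beta P\kH)^2}{8TF},&\text{if }\beta\le2TF/\kH .
\end{cases}
\end{equation}
If $\kH=\infty$, then $WC(W)\to\infty$.
\end{thm}

\begin{IEEEproof}
\paragraph{Converse}
Let $\kH<\infty$. For $t\ge0$ we have $t-t^2/2\le\log(1+t)\le t-t^2/2+t^3/3$. The first
inequality gives $A(W)\ge P-\beta P^2\kH/(2W)$. Using the second for the other term
in~\eqref{eq:U1}, we find
\begin{equation}\label{eq:conv}
WC(W)\le W\mathrm U_1(W)\le c_1+\frac{P^3(TF)^2}{3W}.
\end{equation}

\paragraph{Achievability on one block}
Fix $\alpha\in[0,1]$ and an integer $M\ge1$. Put $\zeta=\alpha/\beta$ and
$\rho=\beta PTF/W$. On an $M\times M$ block, send $\vx=\sqrt\rho\,\vz$. With
probability~$\zeta$, the entries of~$\vz$ are independent uniform signs; otherwise
$\vz=\mathbf 0$. Then
\begin{equation}\label{eq:moments}
\E\,\mS_\vz=\zeta\mI,\qquad \E\tr\mS_\vz^2=\zeta\tr\mR^2 .
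\end{equation}
Denote the mutual information on this block by~$I_M(\rho)$.

For Hermitian~$\mB$, let $g(\mB)=\vw^H\mB\vw-\tr\mB$. This is linear in~$\mB$. It
satisfies $\E_\vw[g(\mB)^2]=\tr\mB^2$, because in an eigenbasis of~$\mB$ the
variables~$|w_i|^2$ are independent with mean and variance one. For fixed~$\vz$
and~$\vw$, formula~\eqref{eq:lr} shows that, as $\rho\to0$,
\[
\ell_\vx(\vw)=1+\rho\,g(\mS_\vz)+O(\rho^2),\qquad
\bar\ell(\vw)=1+\rho\,g(\zeta\mI)+O(\rho^2).
\]
The second expansion is a finite average of the first. Hence
$\rho^{-2}\psi(\ell_\vx,\bar\ell)\to\frac12g(\mS_\vz-\zeta\mI)^2$ pointwise. Fatou's
lemma in~\eqref{eq:psi}, followed by~\eqref{eq:moments}, yields
\begin{equation}\label{eq:fatou}
\liminf_{\rho\to0}\frac{I_M(\rho)}{\rho^2}
\ge\frac12\,\E\tr(\mS_\vz-\zeta\mI)^2
=\frac12\bigl(\zeta\tr\mR^2-\zeta^2M^2\bigr).
\end{equation}

\paragraph{Completing the proof}
Place independent copies of this input on $\lfloor K/M\rfloor\lfloor N/M\rfloor$ disjoint
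blocks. The result obeys~\eqref{eq:peakTF} and has mean energy at most
$KN\zeta\rho\le KPT$. By~\eqref{eq:blocks}, $C(W)\ge\lfloor N/M\rfloor I_M(\rho)/(MT)$.
Since $N=W/F$ and $W\rho=\beta PTF$, inequality~\eqref{eq:fatou} gives
\begin{equation}\label{eq:ach}
\liminf_{W\to\infty}WC(W)\ge
\frac{P^2}2\Bigl(\alpha\beta\,TF\,\frac{\tr\mR^2}{M^2}-\alpha^2TF\Bigr).
\end{equation}
By monotone convergence and Parseval's identity, as $M\to\infty$,
\[
\frac{\tr\mR^2}{M^2}
=\sum_{|k|,|n|<M}\Bigl(1-\frac{|k|}M\Bigr)\Bigl(1-\frac{|n|}M\Bigr)|\RH[k,n]|^2
\;\longrightarrow\;\int_\Omega c(\omega)^2\,d\omega=\frac{\kH}{TF},
\]
whether or not the limit is finite. If $\kH<\infty$, take
$\alpha=\min\{1,\beta\kH/(2TF)\}$, the maximizer in~\eqref{eq:c1}. The right side
of~\eqref{eq:ach} then tends to~$c_1$, which matches~\eqref{eq:conv}. If $\kH=\infty$,
take $\alpha=1$.
\end{IEEEproof}

\section{Infinite-Bandwidth Capacity under a Peak Constraint in Time}\label{sec:time}
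We now replace~\eqref{eq:peakTF} by~\eqref{eq:peakT}. Let
$\qH(\nu)=\int\CH(\nu,\tau)\,d\tau$ be the power-Doppler profile.

\subsection{Lower Bound}

\begin{thm}[{\cite[Th.~7]{dsbs}}]\label{thm:viterbi}
The infinite-bandwidth capacity satisfies
\[
C_\infty\ge P-\frac1\beta\int\log\bigl(1+\beta P\qH(\nu)\bigr)\,d\nu .
\]
\end{thm}

\begin{IEEEproof}
Fix~$M$ and put $\rho=\beta PT$. On an $M\times N$ block, stay silent with probability
$1-1/\beta$. Otherwise, choose one frequency slot uniformly at random and
send~$\sqrt\rho$ on it in all $M$ time slots. Independent repetitions of this block form
an admissible input. If $I_{M,N}$ denotes the mutual information on one block,
then~\eqref{eq:blocks} gives $C_\infty\ge\liminf_N I_{M,N}/(MT)$.

Let $\mR_0$ be the $M\times M$ covariance matrix of the fading in a single frequency slot.
Let $\ell$ be the density of $\CN(\mathbf 0,\mI+\rho\mR_0)$ relative to
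$\CN(\mathbf 0,\mI)$, and let $\vw_0,\vw_1,\dots\in\mathbb C^M$ be the noise vectors in
the frequency slots. The input that uses slot~$n$ has likelihood ratio~$\ell(\vw_n)$.
These ratios are i.i.d.\ with mean one, so by the strong law of large numbers
\[
\bar\ell=1-\frac1\beta+\frac1{\beta N}\sum_{n=0}^{N-1}\ell(\vw_n)\;\longrightarrow\;1
\quad\text{almost surely as }N\to\infty .
\]
In~\eqref{eq:psi}, discard the nonnegative contribution of the silent input. The other
$N$ inputs contribute equally, so $I_{M,N}\ge\E[\psi(\ell(\vw_0),\bar\ell)]/\beta$.
Fatou's lemma now gives
\[
\beta\liminf_{N\to\infty}I_{M,N}\ge\E\bigl[\psi(\ell(\vw_0),1)\bigr]
=\E\bigl[\ell(\vw_0)\log\ell(\vw_0)\bigr]=\rho M-\log\det(\mI+\rho\mR_0).
\]
The last step averages the logarithm of~\eqref{eq:lr} under
$\CN(\mathbf 0,\mI+\rho\mR_0)$ and uses $\tr\mR_0=M$. Divide by $\beta MT$ and let
$M\to\infty$. Lemma~\ref{lem:toep} for a single frequency slot, where
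$\mC(\theta)=\qH(\theta/T)/T$, and the substitution $\theta=T\nu$ complete the proof.
\end{IEEEproof}

\subsection{Upper Bound}

\begin{thm}[{\cite[Th.~8]{dsbs}}]\label{thm:ubinf}
The infinite-bandwidth capacity satisfies
\[
C_\infty\le P-\frac F\beta\iint\log\Bigl(1+\frac{\beta P}F\CH(\nu,\tau)\Bigr)d\tau\,d\nu .
\]
\end{thm}

\begin{IEEEproof}
Constraint~\eqref{eq:peakT} implies $|x[k,n]|^2\le\rho$ with $\rho=\beta PT$,
so~\eqref{eq:master} applies. Since $\log(1+t)\le t$ and $J(\rho)\le\rho$, its right side
is at most $\alpha P(1-J(\rho)/\rho)\le P(1-J(\rho)/\rho)$. By~\eqref{eq:J}, this is the
stated bound.
\end{IEEEproof}

As observed in~\cite{dsbs}, the two bounds agree when $F=1/(2\tau_0)$ and
$\CH(\nu,\tau)=\qH(\nu)/(2\tau_0)$ for $|\tau|\le\tau_0$.

\section{Conclusions}
Both upper bounds of~\cite{dsbs} are instances of~\eqref{eq:master}, in which the peak
constraint has a single role: it makes each weight~$p_i$ in Lemma~\ref{lem:det} a
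subprobability density. Both asymptotic lower bounds come from Fatou's lemma
in~\eqref{eq:psi}. The likelihood ratios converge because the power per symbol vanishes
in one case, and by the law of large numbers in the other. These arguments do not address
the error made in passing from the continuous-time channel to the discrete model, nor the
gap between Theorems~\ref{thm:viterbi} and~\ref{thm:ubinf} for general scattering
functions.

\appendix[An Upper Bound on Toeplitz Determinants]
The following half of Szeg\H{o}'s theorem is used only in Theorems~\ref{thm:lb}
and~\ref{thm:viterbi}. It is well known~\cite{mt}, and so is the method of proof, which
is the other direction of the Berezin--Lieb inequalities (see, e.g.,~\cite{cm}).

\begin{lem}\label{lem:toep}
Fix $N$ and $\rho>0$. Let $\mR$ be the covariance matrix of the fading on $M$ time slots
and $N$ frequency slots. With $\mC(\theta)$ as in~\eqref{eq:Ctheta},
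\[
\limsup_{M\to\infty}\frac1M\log\det(\mI+\rho\mR)
\le\int_{-1/2}^{1/2}\log\det\bigl(\mI+\rho\mC(\theta)\bigr)\,d\theta .
\]
\end{lem}

\begin{IEEEproof}
By~\eqref{eq:corr}, the $(k,k')$th $N\times N$ submatrix of~$\mR$ is
$\mR[k-k']=\int\mC(\theta)e^{j2\pi(k-k')\theta}d\theta$. Let
$\ve_\theta=M^{-1/2}(e^{j2\pi k\theta})_{k=0}^{M-1}$. Then
\[
\mC_M(\theta):=(\ve_\theta\otimes\mI)^H\mR\,(\ve_\theta\otimes\mI)
=\sum_{|k|<M}\Bigl(1-\frac{|k|}M\Bigr)\mR[k]\,e^{-j2\pi k\theta}
\]
is positive semidefinite and is the Fej\'er mean of the integrable function~$\mC$. For
each~$\theta$, the vectors $\ve_{\theta+i/M}$ with $0\le i<M$ form an orthonormal basis.
The determinant of a positive definite matrix is at most the product of the determinants
of its diagonal blocks (Fischer's inequality~\cite[Sec.~7.8]{hj}). Therefore
\[
\log\det(\mI+\rho\mR)\le\sum_{i=0}^{M-1}\log\det\bigl(\mI+\rho\mC_M(\theta+i/M)\bigr).
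\]
Integrating over one period in~$\theta$ gives
\[
\frac1M\log\det(\mI+\rho\mR)\le\int_{-1/2}^{1/2}\log\det\bigl(\mI+\rho\mC_M(\theta)\bigr)\,d\theta .
\]
The Fej\'er means of an integrable function converge to it in~$L^1$~\cite[Ch.~I]{katz}.
The map $\mB\mapsto\log\det(\mI+\mB)$ is Lipschitz on the positive semidefinite cone,
because its gradient $(\mI+\mB)^{-1}$ is bounded there. Hence the right side converges to
the stated integral.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{bello} P.~A. Bello, ``Characterization of randomly time-variant linear
channels,'' \emph{IEEE Trans. Commun. Syst.}, vol.~11, 1963.

\bibitem{kozek} W.~Kozek, ``Matched Weyl-Heisenberg expansions of nonstationary
environments,'' Ph.D. dissertation, Vienna University of Technology, 1997.

\bibitem{dsbs} G.~Durisi, U.~G. Schuster, H.~B\"olcskei, and S.~Shamai (Shitz),
``Noncoherent capacity of underspread fading channels,'' \emph{IEEE Trans. Inf. Theory},
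vol.~56, 2010; arXiv:0804.1748.

\bibitem{viterbi} A.~J. Viterbi, ``Performance of an $M$-ary orthogonal communication
system using stationary stochastic signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~13,
1967.

\bibitem{butman} S.~Butman and M.~J. Klass, ``Capacity of noncoherent channels,'' Jet
Propulsion Laboratory, Tech. Rep., 1973.

\bibitem{swhl} V.~Sethuraman, L.~Wang, B.~Hajek, and A.~Lapidoth, ``Low-SNR capacity of
noncoherent fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009;
arXiv:0712.2872.

\bibitem{lw} A.~Lapidoth and L.~Wang, ``On the low SNR capacity of peak-limited
non-coherent fading channels with memory,'' arXiv:cs/0604031, 2006.

\bibitem{sdbp} U.~G. Schuster, G.~Durisi, H.~B\"olcskei, and H.~V. Poor, ``Capacity bounds
for peak-constrained multiantenna wideband channels,'' arXiv:0801.1002, 2008.

\bibitem{sh} V.~Sethuraman and B.~Hajek, ``Capacity per unit energy of fading channels
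with a peak constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005;
arXiv:cs/0504085.

\bibitem{gsv} D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and minimum
mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{hl} H.~Helson and D.~Lowdenslager, ``Prediction theory and Fourier series in
several variables,'' \emph{Acta Math.}, vol.~99, 1958.

\bibitem{pv} V.~V. Prelov and S.~Verd\'u, ``Second-order asymptotics of mutual
information,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{berezin} F.~A. Berezin, ``Covariant and contravariant symbols of operators,''
\emph{Math. USSR-Izv.}, vol.~6, 1972.

\bibitem{lieb} E.~H. Lieb, ``The classical limit of quantum spin systems,'' \emph{Commun.
Math. Phys.}, vol.~31, 1973.

\bibitem{ls} A.~Laptev and Yu.~Safarov, ``A generalization of the Berezin--Lieb
inequality,'' \emph{Amer. Math. Soc. Transl. Ser.~2}, vol.~175, 1996.

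\bibitem{bk} L.~G. Brown and H.~Kosaki, ``Jensen's inequality in semi-finite von Neumann
algebras,'' \emph{J. Operator Theory}, vol.~23, 1990.

\bibitem{pw} Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}.
Cambridge Univ. Press, 2025.

\bibitem{mt} M.~Miranda and P.~Tilli, ``Asymptotic spectra of Hermitian block Toeplitz
matrices and preconditioning results,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~21, 2000.

\bibitem{cm} T.~Camper and M.~Mitkovski, ``A semi-classical Szeg\H{o}-type limit theorem
for Toeplitz operators,'' arXiv:2411.19298, 2024.

\bibitem{hj} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}. Cambridge Univ. Press,
1985.

\bibitem{katz} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd~ed.
Cambridge Univ. Press, 2004.

\end{thebibliography}
\end{document}
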